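# A short proof of Nakajima's singular support estimate for Lusztig's restriction functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima's theorem bounds the singular support of Lusztig's restriction $\operatorname{Res}L$ in terms of that of $L$. The difficulty is that $\operatorname{Res}$ combines a possibly characteristic inverse image with a non-proper direct image. We replace both at once by cutting $L$ off to a small half-open box. The cut-off is non-characteristic and the resulting direct image is proper, so the basic estimates for singular supports suffice. The proof takes one page and needs neither constructibility nor a complex structure.

## 1. Statement and earlier work

All sheaf functors are derived. We identify the cotangent bundle of a complex manifold with that of the underlying real manifold by taking real parts. For a map of manifolds $f\colon Y\to X$ we use the standard maps
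$$T^*Y\xleftarrow{\ {}^tf'\ }Y\times_XT^*X\xrightarrow{\ f_\pi\ }T^*X .$$

Let $(I,\Omega)$ be a finite quiver without loops, and let $V$ be a finite-dimensional $I$-graded complex vector space. The group $G_V=\prod_i\mathrm{GL}(V_i)$ acts by conjugation on
$$\mathbf E_V=\bigoplus_{h\in\Omega}\operatorname{Hom}(V_{\mathrm o(h)},V_{\mathrm i(h)}).$$
Let $\mathcal Q_V$ be Lusztig's category of complexes on $\mathbf E_V$ [Lu, §2]. Our proof uses only that its objects are finite direct sums of shifts of $G_V$-equivariant perverse sheaves.

Let $W\subset V$ be a graded subspace and put $T=V/W$. Let $E(W)\subset\mathbf E_V$ consist of the representations that preserve $W$. Consider
$$\mathbf E_T\times\mathbf E_W\xleftarrow{\ \kappa\ }E(W)\xrightarrow{\ \iota\ }\mathbf E_V,$$
where $\iota$ is the inclusion and $\kappa$ takes the induced representations on $T$ and $W$. Lusztig's restriction functor is $\operatorname{Res}=\kappa_!\iota^*$, up to a shift that does not affect singular supports. Fix a graded splitting $V=T\oplus W$. It embeds $T^*(\mathbf E_T\times\mathbf E_W)$ in $T^*\mathbf E_V$ as the block diagonal part.

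**Theorem 1** (Nakajima [N1, Theorem 3.2 and (3.3)]). *For every $L\in\mathcal Q_V$,*
$$SS(\operatorname{Res}L)\ \subset\ T^*(\mathbf E_T\times\mathbf E_W)\cap SS(L)\ =\ \kappa_\pi\Big({}^t\kappa'^{-1}\big({}^t\iota'(\iota_\pi^{-1}SS(L))\big)\Big).$$

The bound by the last set is the main theorem of [N1]. The bound by the middle set is the form used in its applications to cluster algebras.

### Earlier approaches

Nakajima notes that the theorem would follow from the basic estimates of [KS, §5.4] if $\iota$ were smooth and $\kappa$ were proper. Since neither holds, he treats the two functors separately with finer tools. For $\iota^*$ he uses normal cones in cotangent bundles and the characteristic inverse image estimate [KS, Corollary 6.4.4]. For $\kappa_!$ he uses the non-proper direct image estimate for conic sheaves [KS, Proposition 5.5.4]. His intermediate bound on $SS(\iota^*L)$ does not hold in general, as we show in §5.

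A second route is available from known results. Braden's theorem on hyperbolic localization [Br], also proved in [DG], implies that functors such as $\operatorname{Res}$ commute with nearby and vanishing cycles of invariant functions. See Nakajima [N2, Proposition 5.4.1] and Richarz [Ri], and see Droschl [Dr, §4] for a recent use with quivers. One can combine this with the description of the singular support of a $\mathbb C$-constructible complex by vanishing cycles [KS, §8.6]. That deduction is short, but it rests on all three of these theorems.

### What is new

We give a proof that uses none of the finer tools of either route. Its only microlocal inputs are the basic facts listed in §2. It establishes the following more general statement.

Let $k$ be a field, $Z$ a real smooth manifold, and $A,B$ finite-dimensional real Euclidean spaces. Let $\mathbb R_{>0}$ act on $X=Z\times A\times B$ by
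$$t\cdot(z,a,b)=(z,\,ta,\,t^{-1}b).$$
Write $(z,a,b;\zeta,\alpha,\beta)$ for a point of $T^*X$. Put $X^+=\{b=0\}$, with inclusion $\iota\colon X^+\to X$ and projection $\kappa\colon X^+\to Z$.

**Theorem 2.** *Let $F$ be a bounded complex of sheaves of $k$-vector spaces on $X$ whose cohomology sheaves are locally constant on each orbit. Then*
$$(z;\zeta)\in SS(\kappa_!\iota^*F)\quad\Longrightarrow\quad(z,0,0;\zeta,0,0)\in SS(F).$$

The half-open box in the proof is a classical object. It is an isolating block with its exit set removed, in the sense of Conley [Co]. Similar boxes are used to compute local Lefschetz numbers [KS, §9.6], [GM]. The point here is that the vector field of the action pairs to zero with $SS(F)$, but pairs positively with every nonzero covector in the singular support of the box. This makes the cut-off non-characteristic, and it also prevents the boundary of the box from adding covectors to the direct image.

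## 2. Standard facts

For a locally closed subset $S$, let $k_S$ be the constant sheaf on $S$ extended by zero, and put $F_S=F\otimes k_S$. We use two facts of general sheaf theory [KS, Chapter II].

- For a continuous map $q$ of locally compact Hausdorff spaces, $(q_!G)_y\cong R\Gamma_c(q^{-1}(y);G)$.
- A constant sheaf on a half-open interval has no compactly supported cohomology. By truncation, the same holds for a bounded complex with locally constant cohomology sheaves.

The singular support of a bounded complex on a manifold is a closed conic subset of the cotangent bundle. It is defined locally and lies over the support of the complex. We use four of its basic properties.

**(S1) Submersions** [KS, Proposition 5.4.5]. If the cohomology sheaves of $G$ are locally constant on the fibres of a submersion, then every covector in $SS(G)$ annihilates the tangent space to the fibre.

**(S2) Balls and products** [KS, Propositions 5.3.3 and 5.4.1]. Let $S$ be a ball in a Euclidean space. The nonzero covectors in $SS(k_S)$ are the outward conormals along $\partial S$ if $S$ is open, and the inward conormals if $S$ is closed. For any $G$ and $H$, we have $SS(G\boxtimes H)\subset SS(G)\times SS(H)$.

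**(S3) Non-characteristic tensor product** [KS, Proposition 5.4.14(i)]. If $SS(G)\cap(-SS(H))$ lies in the zero section, then $SS(G\otimes H)\subset SS(G)+SS(H)$, where the sum is taken fibrewise.

**(S4) Proper direct image** [KS, Proposition 5.4.4]. If $f$ is proper on the support of $G$, then $SS(f_!G)\subset f_\pi({}^tf'^{-1}SS(G))$.

## 3. Proof of Theorem 2

Let $p\colon X\to Z$ be the projection, so that $\kappa_!\iota^*F=p_!F_{X^+}$. Fix $\varepsilon>0$ and consider the half-open box
$$N=\{(z,a,b)\in X:\ |a|<\varepsilon,\ |b|\le\varepsilon\}.$$

**Step 1. We may replace $X^+$ by $N$:**
$$\kappa_!\iota^*F\cong p_!F_N.\tag{1}$$

The set $N\cap X^+$ is closed in $N$ and open in $X^+$. Hence there are morphisms
$$F_N\longrightarrow F_{N\cap X^+}\longrightarrow F_{X^+}$$
with cones $F_{S_1}[1]$ and $F_{S_2}$, where
$$S_1=\{|a|<\varepsilon,\ 0<|b|\le\varepsilon\},\qquad S_2=\{|a|\ge\varepsilon,\ b=0\}.$$
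It suffices to show that $p_!F_{S_i}=0$ for $i=1,2$.

Send each $x=(z,a,b)\in S_i$ to the point where its orbit enters $S_i$. This defines continuous maps $q_i\colon S_i\to X$, namely
$$q_1(x)=\frac{|b|}{\varepsilon}\cdot x,\qquad q_2(x)=\frac{\varepsilon}{|a|}\cdot x,$$
where the dot denotes the action. The fibre over a point $y=(z,a,b)$ of the image is
$$q_1^{-1}(y)=\{t\cdot y:\ 1\le t<\varepsilon/|a|\},\qquad q_2^{-1}(y)=\{t\cdot y:\ 1\le t<\infty\},$$
with the convention $\varepsilon/0=\infty$. Every nonempty fibre is thus a half-open interval in an orbit, so $q_{i!}(F|_{S_i})=0$. Since $p\circ q_i=p|_{S_i}$, we get $p_!F_{S_i}=p_!q_{i!}(F|_{S_i})=0$. This proves (1).

**Step 2. The basic estimates apply to $p_!F_N$.**

Pairing a covector with the vector field of the action gives the fibrewise linear function
$$m(z,a,b;\zeta,\alpha,\beta)=\langle\alpha,a\rangle-\langle\beta,b\rangle$$
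on $T^*X$. It has two properties.

(i) *$m=0$ on $SS(F)$.* Over a point with $a=0$ and $b=0$, this is trivial. Near any other point the vector field does not vanish, so its local flow lines are the fibres of a submersion, and (S1) applies.

(ii) *$m>0$ on every nonzero covector in $SS(k_N)$.* Identify $A$ and $B$ with their duals. By (S2), every point of $SS(k_N)$ has the form $(z,a,b;\,0,\lambda a,-\mu b)$ with $\lambda,\mu\ge0$. At such a point $m=\lambda|a|^2+\mu|b|^2$, which is positive unless the covector is zero.

By (i) and (ii), the set $SS(F)\cap(-SS(k_N))$ lies in the zero section. So (S3) gives
$$SS(F_N)\subset SS(F)+SS(k_N).\tag{2}$$

Now let $(z;\zeta)\in SS(\kappa_!\iota^*F)$. The map $p$ is proper on $\overline N$. By (1), (S4) and (2), there is a point $x=(z,a,b)\in\overline N$ at which
$$(\zeta,0,0)=\xi+\eta,\qquad (x;\xi)\in SS(F),\quad (x;\eta)\in SS(k_N).$$
The function $m$ vanishes at $(x;\zeta,0,0)$ by its definition, and at $(x;\xi)$ by (i). Hence $m(x;\eta)=0$, and (ii) forces $\eta=0$. We have shown that
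$$(z,a,b;\zeta,0,0)\in SS(F)\quad\text{for some $a,b$ with } |a|,|b|\le\varepsilon .$$
Since $\varepsilon$ is arbitrary and $SS(F)$ is closed, $(z,0,0;\zeta,0,0)\in SS(F)$. ∎

## 4. Proof of Theorem 1

The splitting $V=T\oplus W$ gives $\mathbf E_V=Z\times A\times B$, where
$$Z=\mathbf E_T\times\mathbf E_W,\qquad A=\bigoplus_{h\in\Omega}\operatorname{Hom}(T_{\mathrm o(h)},W_{\mathrm i(h)}),\qquad B=\bigoplus_{h\in\Omega}\operatorname{Hom}(W_{\mathrm o(h)},T_{\mathrm i(h)}).$$
Then $E(W)=X^+$, and $\iota,\kappa$ are the maps of Theorem 2. The element $g_t=\mathrm{id}_T\oplus t\,\mathrm{id}_W$ of $G_V$ acts by $(z,a,b)\mapsto(z,ta,t^{-1}b)$. By equivariance, the cohomology sheaves of $L$ are constant on the orbits of $\{g_t\}_{t>0}$. Theorem 2 therefore gives the inclusion in Theorem 1.

It remains to compare the two bounds. By the definitions of the four maps,
$$\kappa_\pi\Big({}^t\kappa'^{-1}\big({}^t\iota'(\iota_\pi^{-1}SS(L))\big)\Big)=\{(z;\zeta):\ (z,a,0;\zeta,0,\beta)\in SS(L)\text{ for some }a,\beta\}.$$
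Taking $a=0$ and $\beta=0$ shows that this set contains $T^*Z\cap SS(L)$.

Conversely, $SS(L)$ is closed and stable under $g_t$. If it contains $(z,a,0;\zeta,0,\beta)$, then it contains $(z,ta,0;\zeta,0,t\beta)$ for all $t>0$, and hence the limit $(z,0,0;\zeta,0,0)$. So the two bounds are equal. ∎

## 5. Why the two functors are treated together

This section is not needed for the proof. The argument in [N1, §3(iv)] passes through the inclusion
$$SS(\iota^*L)\subset{}^t\iota'\big(\iota_\pi^{-1}SS(L)\big).\tag{3}$$
It obtains (3) by identifying the normal cone of a subset of a vector bundle, taken along the zero section, with the subset itself. That identification requires the subset to be stable under dilation of the fibres, which need not hold here. In fact (3) can fail for objects of $\mathcal Q_V$.

**Example.** Take the quiver $1\to2$, with $\dim V=(2,2)$ and $\dim W=(1,1)$. Then
$$\mathbf E_V=\left\{x=\begin{pmatrix}z_1&b\\ a&z_2\end{pmatrix}\right\},\qquad E(W)=\{b=0\}.$$
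Let $L$ be the direct image of the constant sheaf under the projection
$$\{(x,\ell)\in\mathbf E_V\times\mathbb P(V_2):\ \operatorname{Im}x\subset\ell\}\longrightarrow\mathbf E_V .$$
This is one of the flag direct images used to define $\mathcal Q_V$, so $L\in\mathcal Q_V$.

Let $x_0$ be the point $(z_1,z_2,a,b)=(0,0,1,0)$. Near $x_0$, the complex $L$ is the constant sheaf on the smooth hypersurface $\{z_1z_2=ab\}$. Its singular support there is the conormal bundle, whose fibre at $x_0$ is $\mathbb C\,db$. Since $db$ restricts to zero on $E(W)$, the right side of (3) has only the zero covector over $x_0$.

On the other hand, near $x_0$ the complex $\iota^*L$ is the constant sheaf on $\{z_1z_2=0\}\subset E(W)$. Its singular support contains $dz_1$ over $(z_1,z_2,a)=(0,s,1)$ for all small $s\ne0$. By closedness it contains $dz_1$ over $x_0$. So (3) fails.

The proof in §§3–4 never estimates $SS(\iota^*L)$, and it establishes Nakajima's theorem exactly as he stated it.
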